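\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{The best damped clock for a timeless Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the conditional probability interpretation of Page and Wootters, evolution is defined relative to a clock inside a stationary Universe. Bryan and Medved argued that a damped oscillator in a coherent state can serve as this clock for a fraction of a period, and that some damping may be beneficial. This paper determines the best accuracy that a damped oscillator can achieve when it must run for longer than a period. The optimization covers every initial state with at most $N$ quanta on average, every measurement of the oscillator and every rate of zero-temperature damping. For frequency $\omega$ and running time $T$, the least mean-square timing error is asymptotic to $\frac34(T/4\omega^2N^2)^{2/3}$, and the optimal damping rate to $(4\omega^2/NT)^{1/3}$. The law holds from just over one period up to nearly $\sqrt N$ periods, a range that is maximal up to a logarithm. The optimal clock outperforms every coherent-state clock by a diverging factor. Its error is also the best constant in a bound on how far the conditional state of another system departs from Schr\"odinger evolution.
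\end{abstract}

\section{Introduction}

Quantum mechanics normally borrows its time from a clock outside the system of interest. The Universe has no outside, and its state is expected to obey the Wheeler--DeWitt constraint \cite{dewitt},
\begin{equation}
\label{wdw}
\hat H\ket{\Psi}\;=\;0\;.
\end{equation}
Page and Wootters (PW) proposed that change can nevertheless be recovered from correlations \cite{PW}. One part of the Universe is designated as a clock $C$, and the state of a system $S$ at a given time is defined by conditioning on a reading of $C$. Kucha\v{r}'s objections to this proposal \cite{kuchar} led to the formulations of Dolby \cite{dolby} and of Giovannetti, Lloyd and Maccone \cite{lloyd}. An imperfect clock leaves $S$ in a mixture of states from different moments, as stressed by Gambini, Porto and Pullin \cite{GPP}. The quality of the recovered dynamics therefore depends on how good a physical clock can be.

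Bryan and Medved (BM) raised this question for a damped harmonic oscillator \cite{BM}. They took a coherent state and used its position as the reading. Working to first order in the elapsed time, over a run shorter than a period, they recovered the usual evolution operator for $S$. They also argued that accuracy favors a damping rate $r=1/T$, where $T$ is the running time, and later reached a similar conclusion for atomic clocks \cite{requiem}.

Interacting clocks have since been given general treatments, for instance by Smith and Ahmadi \cite{SA} and by Giesel and Sathe \cite{GS}. These derive the conditional equations of motion for a given clock. Periodic clocks were analyzed by Chataignier {\it et al.} \cite{periodic}, who showed that the number of completed cycles has no intrinsic meaning unless something counts them. One way to extend the range is to add more oscillators, as done by Nagar {\it et al.} \cite{CRT}. A single damped oscillator has its own counter, since its energy falls with every cycle.

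The closest quantitative results come from metrology. Within one period, an undamped oscillator with $N$ quanta attains the Heisenberg scaling, with an error of order $1/\omega N$ \cite{BDM,BHZW}. Loss degrades a phase estimate by a known amount \cite{KD,KSD,escher}. Crowley {\it et al.} found a trade-off between estimating phase and estimating loss \cite{crowley}. Birchall {\it et al.} bounded the Fisher information for a parameter that controls both \cite{birchall}, as the elapsed time does. These results either concern the phase modulo $2\pi$ or assume that the parameter is almost known. They do not include the cost of identifying the cycle, which is the cost that penalizes a clock with too little damping.

That cost is computed here, and it leads to an asymptotically exact solution of the optimization problem. Once the run exceeds a single period, the best error scales as $N^{-2/3}$. The optimal damping is nonzero, as BM anticipated, but it is parametrically smaller than $1/T$.

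Section 2 defines the clock and states the results. Section 3 applies them to the evolution of $S$, and Section 4 discusses their scope. The proofs are given in three appendices.

\section{The Optimal Clock}

\subsection{Setting up the clock}

The clock is an oscillator of given frequency $\omega$, damped at a rate $r\ge0$ by an environment at zero temperature. With $\hbar=1$ and $\hat n=\hat a^\dagger\hat a$, its state obeys
\begin{equation}
\label{master}
\dot\rho_t\;=\;-i\omega[\hat n,\rho_t]+r\Big(\hat a\rho_t\hat a^\dagger-\tfrac12\{\hat n,\rho_t\}\Big)\;,
\qquad {\rm tr}\,(\rho_0\hat n)\le N\;.
\end{equation}
Here $t$ is an abstract time that will be integrated out. The mean position oscillates within an envelope $e^{-rt/2}$, as in BM. Those authors modeled the damping by a time-dependent mass. Equation~(\ref{master}) also includes the fluctuations that accompany dissipation, and it is obtained exactly from a closed Universe in Section 3.

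In the solution of Eq.~(\ref{master}), each quantum survives independently. The probability that $\ell$ out of $n$ quanta have been lost is
\begin{equation}
\label{binom}
b_t(\ell|n)\;=\;\binom n\ell q^\ell\eta^{n-\ell}\;,\qquad \eta=e^{-rt}\;,\qquad q=1-\eta\;.
\end{equation}
Let $\sum_n\ket n\ket{\psi_n}$ purify $\rho_0$, so that $p(n)=\|\psi_n\|^2$ is the initial number distribution. Then $\rho_t$ is purified by $R_t\Phi_t$, where $R_t=e^{-i\omega t\hat n}$ and
\begin{equation}
\label{Phi}
\Phi_t\;=\;\sum_{n}\sum_{\ell\le n}\sqrt{b_t(\ell|n)}\;\ket{n-\ell}\ket\ell\ket{\psi_n}\;.
\end{equation}
Only the first factor, the oscillator, is available for measurement.

\subsection{Scoring the readings}

A readout is any positive operator-valued measure $M(ds)$ on the oscillator. Its outcome $s$ is the time shown by the clock. A position measurement followed by any conversion of position into time is a special case.

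As in BM, the abstract time is weighted uniformly over the run. The error of the clock is then
\begin{equation}
\label{risk}
D\;=\;\frac1T\int_0^T D(t)\,dt\;,\qquad D(t)\;=\;\int(s-t)^2\,{\rm tr}\,[M(ds)\rho_t]\;.
\end{equation}
Moving a reading to the nearest point of $[0,T]$ can only reduce $D$, so readings are taken to lie in this interval. The readout need not be unbiased or covariant. Let $D_{\min}(r)$ denote the infimum of $D$ over all readouts and all initial states allowed by Eq.~(\ref{master}).

\subsection{Tuning the damping}

The relevant time scale and the corresponding dimensionless damping are
\begin{equation}
\label{delta}
\delta\;=\;\Big(\frac{T}{4\omega^2N^2}\Big)^{1/3}\;,\qquad x\;=\;rN\delta\;.
\end{equation}
Both $T$ and $r$ may depend on $N$ in the following statement.

\begin{theorem}
\label{main}
Let $N\to\infty$ with
\begin{equation}
\label{range}
\liminf\,\omega T>2\pi\;,\qquad \omega T=o\big(\sqrt N/(\ln N)^{3/4}\big)\;.
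\end{equation}
If $x\to x_0\in(0,\infty)$, then
\begin{equation}
\label{law}
\frac{D_{\min}(r)}{\delta^2}\;\longrightarrow\;\frac1{4x_0^2}+\frac{x_0}2\;.
\end{equation}
If $x\to0$ or $x\to\infty$, then $D_{\min}(r)/\delta^2\to\infty$. Consequently,
\begin{equation}
\label{opt}
\inf_{r\ge0}D_{\min}(r)\;\sim\;\frac34\Big(\frac{T}{4\omega^2N^2}\Big)^{2/3}\;,
\end{equation}
and a damping rate is asymptotically optimal if and only if
\begin{equation}
\label{ropt}
r\;\sim\;r_*\;=\;\Big(\frac{4\omega^2}{NT}\Big)^{1/3}\;.
\end{equation}
\end{theorem}

The symbol $\sim$ means that the ratio tends to one. Appendix~\ref{strong} treats $x\to\infty$, Appendix~\ref{weak} proves the lower bound for bounded $x$, and Appendix~\ref{build} constructs a clock that attains it. Equations~(\ref{opt}) and~(\ref{ropt}) then follow by passing to subsequences on which $x$ converges in $[0,\infty]$, because the right side of Eq.~(\ref{law}) has its unique minimum at $x_0=1$.

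The physical content is easiest to see by writing Eq.~(\ref{law}) as
\begin{equation}
\label{two}
D_{\min}(r)\;\sim\;\frac1{4r^2N^2}+\frac{rT}{8\omega^2N}\;.
\end{equation}
In each period the oscillator loses about $W=2\pi rN/\omega$ quanta. For this loss to reveal the cycle, a packet of number states should be no wider than $W$. The phase variance of such a packet is at least about $\pi^2/W^2$, which gives the first term. The emitted quanta also inform the environment about $\hat n$ and so dephase the clock, which gives the second term. Most of the proof goes into showing that no other kind of state, such as a comb or a superposition of distant packets, avoids these costs.

\subsection{Comparing clocks}

The next statement, proved in Appendix~\ref{strong}, compares the optimum with the choices made by BM. It also shows where the law must end.

\begin{proposition}
\label{bench}
Let $N\ge2$ and $\omega T\ge2\pi$.
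\begin{enumerate}
\item[(i)] If $\rho_0$ is a coherent state or a mixture of coherent states, then $\omega^2D\ge1/(17N+16)$ for every $r$ and every readout.
\item[(ii)] If $r=1/T$, then $\omega^2D_{\min}(r)\ge1/(33N+16)$.
\item[(iii)] If $\omega T\ge4\pi\sqrt{2N}$, then $\;T^2/(1024N)\le\inf_rD_{\min}(r)\le3T^2/N$.
\end{enumerate}
\end{proposition}

Insisting on either a coherent state or $r=1/T$ thus increases $D$ by at least a constant times $(N/\omega^2T^2)^{1/3}$. This factor diverges throughout the range~(\ref{range}).

Neither end of that range can be moved appreciably. For fixed $\omega T<2\pi$ there are no cycles to count, and the undamped clock of \cite{BDM} has $\omega^2D=O(N^{-2})$. At $\omega T=4\pi\sqrt{2N}$, Eq.~(\ref{opt}) would predict $\omega^2D$ of order $1/N$, whereas part (iii) shows that it is of order one.

\section{Passing the time to S}

\subsection{Conditioning on a reading}

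The clock can be placed in a closed Universe by a standard dilation. For $r>0$, take the bosonic Fock space over $L^2(\mathbb R,d\nu)$, and let $\hat H_{CE}$ be the second quantization of multiplication by $\nu$. The clock is the mode
\begin{equation}
\zeta(\nu)\;=\;\frac{\sqrt{r/2\pi}}{\nu-\omega+ir/2}\;,\qquad
\langle\zeta,e^{-i\nu t}\zeta\rangle\;=\;e^{-i\omega t-r|t|/2}\;.
\end{equation}
The environment $E$ consists of the orthogonal modes and starts in its vacuum. For $t\ge0$, each quantum remains in the clock with amplitude $\sqrt\eta\,e^{-i\omega t}$ and otherwise moves to a mode of $E$. The reduced state of $C$ is therefore exactly $\rho_t$. As in any model of exactly exponential decay, $\hat H_{CE}$ is unbounded below. For $r=0$ one simply takes $\hat H_{CE}=\omega\hat n$.

Let $S$ have Hamiltonian $\hat H_S$ and initial state $\chi$, and write $\chi_t=e^{-i\hat H_St}\chi$. The abstract time can be carried by an auxiliary register, as in \cite{lloyd}. With $\hat H=-i\partial_t+\hat H_{CE}+\hat H_S$, the generalized state
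\begin{equation}
\ket\Psi\;=\;\int dt\,\ket t\otimes e^{-i\hat H_{CE}t}\ket{{\rm in}}\otimes\ket{\chi_t}
\end{equation}
solves Eq.~(\ref{wdw}). Here $\ket{\rm in}$ is the purified initial state of the clock together with the vacuum of $E$.

The register serves only to restrict attention to the run $0\le t\le T$. It is then traced out along with $E$ and the purifying factor. Given the reading $s$, the state of $S$ is
\begin{equation}
\label{cond}
\rho_S(s)\;=\;\frac{\int_0^Tdt\;{\rm tr}\,[M(ds)\rho_t]\;\ket{\chi_t}\bra{\chi_t}}{\int_0^Tdt\;{\rm tr}\,[M(ds)\rho_t]}\;,
\end{equation}
understood as a ratio of measures in $s$. No expansion in $t$ or $r$ has been made.

\subsection{Recovering the evolution}

A perfect clock would leave $S$ in the Schr\"odinger state $\chi_s$. The departure from this state can be measured by the infidelity, averaged over readings:
\begin{equation}
\mathcal I\;=\;\E\big[1-\bra{\chi_s}\rho_S(s)\ket{\chi_s}\big]\;=\;\E\big[1-|\langle\chi_s|\chi_t\rangle|^2\big]\;.
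\end{equation}
Let $e$ and $e'$ be independent samples from the energy distribution of $\chi$. Then $|\langle\chi_s|\chi_t\rangle|^2$ is the mean of $\cos[(e-e')(s-t)]$. Since $1-\cos z\le z^2/2$,
\begin{equation}
\label{infid}
\mathcal I\;\le\;D\;{\rm Var}_\chi(\hat H_S)\;.
\end{equation}
For an equal superposition of energies $\pm\lambda$, one has $\mathcal I=\E\sin^2[\lambda(s-t)]$, and so $\mathcal I/\lambda^2\to D$ as $\lambda\to0$. Hence, for any given clock, $D$ is the smallest constant for which Eq.~(\ref{infid}) holds for all systems.

Theorem~\ref{main} now supplies a damped clock, independent of $S$, for which
\begin{equation}
\mathcal I\;\le\;\Big(\frac34+o(1)\Big)\Big(\frac{T}{4\omega^2N^2}\Big)^{2/3}\,{\rm Var}_\chi(\hat H_S)\;.
\end{equation}
No choice of state, readout or damping lowers this coefficient. In particular, any system whose energy spread is $o(1/\delta)$ follows Schr\"odinger evolution in the reading $s$, with vanishing mean infidelity over the run.

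\section{Conclusions}

A damped oscillator can serve as a PW clock for many periods, and its best accuracy is given by Eq.~(\ref{opt}). Damping makes the cycles distinguishable while also dephasing the oscillator, and Eq.~(\ref{ropt}) balances the two effects. The optimal clock spends a vanishing fraction of its energy during the run. It emits one quantum per time $\delta$, and its root-mean-square error is $\sqrt3\,\delta/2$.

These conclusions apply to one reading of one oscillator of prescribed frequency, with Markovian damping at zero temperature. Access to the environment or to an entangled partner would define a different problem. The optimal readout is explicit, but it is not a position measurement, and no laboratory implementation is proposed. The crossover in the logarithmic window between Eq.~(\ref{range}) and part (iii) of Proposition~\ref{bench} is left open.

\appendix

\section{Bounding a strongly damped clock}
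\label{strong}

All appendices use units with $\omega=1$. By Naimark's theorem, the clock space embeds in a larger space on which the readout is the spectral measure of a bounded self-adjoint operator $\tau$. Leaving the embedding implicit, $D(t)=\|(\tau-t)\Psi_t\|^2$ for any purification $\Psi_t$ of $\rho_t$.

Define $\theta_t\in[0,\pi/2)$ by $\cos\theta_t=e^{-rt/2}$. The binomial theorem gives $\langle\Phi_t,\Phi_c\rangle=\sum_np(n)\cos^n(\theta_t-\theta_c)$. Since $1-\cos^nz\le nz^2/2$,
\begin{equation}
\label{close}
\|\Phi_t-\Phi_c\|\;\le\;\sqrt N\,|\theta_t-\theta_c|\;,\qquad
\dot\theta_t\;=\;\frac{r}{2\sqrt{e^{rt}-1}}\;\le\;\min\Big\{\frac12\sqrt{\frac rt}\,,\frac1{\sqrt2\,t}\Big\}\;.
\end{equation}
For $r=0$, $\theta_t$ vanishes identically.

\paragraph{Large $x$.} The argument combines a van Trees inequality \cite{VT} with the purification bound of \cite{escher,birchall}. Both are known, and the short derivation is included for completeness.

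Put $v(t)=2T^{-1/2}\sin(2\pi t/T)$ on $[T/2,T]$. Integrating the derivative of $\langle v\Psi_t,(t-\tau)v\Psi_t\rangle$ over this interval gives
\[
1\;=\;2\,{\rm Re}\int\big\langle\partial_t(v\Psi_t),(\tau-t)v\Psi_t\big\rangle\,dt\;.
\]
Now $\int v^2D(t)\,dt\le4D$, $\int\dot v^2dt=4\pi^2/T^2$ and ${\rm Re}\,\langle\Psi_t,\dot\Psi_t\rangle=0$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}
\label{vt}
\frac1{16D}\;\le\;\frac{4\pi^2}{T^2}+\sup_{T/2\le t\le T}\|\dot\Psi_t\|^2\;.
\end{equation}

For $r>0$, choose $\Psi_t=e^{i\gamma(t)\hat\ell}R_t\Phi_t$ with $\dot\gamma=\eta/q$. Write $k=n-\ell$ for the surviving number. The sector with $n$ initial quanta contributes
\[
n\dot\theta_t^2+\E\big[(k-\eta\ell/q)^2\big]\;=\;n\dot\theta_t^2+\frac{n\eta}{q}\;=\;\frac{n(1+r^2/4)}{e^{rt}-1}
\]
to $\|\dot\Psi_t\|^2$, with weight $p(n)$. Using $e^z-1\ge\max\{z,z^2/2\}$,
\begin{equation}
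\label{big}
\frac1{16D}\;\le\;\frac{4\pi^2+2N}{T^2}+\frac{2N}{rT}\;.
\end{equation}
After multiplication by $\delta^2$, the right side is $o(1)+1/(2x)$. Thus $D_{\min}/\delta^2\to\infty$ when $x\to\infty$.

\paragraph{Proof of Proposition~\ref{bench}.} Part (ii) follows from Eq.~(\ref{big}) with $rT=1$ and $T\ge2\pi$.

For part (i), a coherent state $\ket\alpha$ evolves into $|\alpha e^{-(i+r/2)t}\rangle$. With a suitable overall phase, $\|\dot\Psi_t\|^2=|\alpha|^2(1+r^2/4)e^{-rt}$. This is at most $|\alpha|^2(1+T^{-2})$ for $t\ge T/2$, so Eq.~(\ref{vt}) gives $D\ge1/(17|\alpha|^2+16)$. Mixtures follow from Jensen's inequality, since $D$ is linear in $\rho_0$.

For part (iii), let $d$ be the largest multiple of $2\pi$ not exceeding $T/(2\sqrt{2N})$. Then $T/(4\sqrt{2N})\le d\le T/4$ and $R_{t+d}=R_t$. For $t\ge T/2$, Eq.~(\ref{close}) shows that the distributions of readings at $t$ and $t+d$ are within $1/2$ in total variation. Since $(s-t)^2+(s-t-d)^2\ge d^2/2$, it follows that $D(t)+D(t+d)\ge d^2/4$. Integration over $[T/2,T-d]$ gives $D\ge d^2/32\ge T^2/(1024N)$.

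For the upper bound, start in the number state $n=\lfloor N\rfloor$ and set $r=1/T$. Count the surviving quanta $k$ and report $s=-T\ln\max\{k/n,1/e\}$. Then $|s-t|\le eT|k/n-\eta|$, so $D\le e^2T^2/(4n)\le3T^2/N$.

\section{Bounding a weakly damped clock}
\label{weak}

When $x$ is bounded, Eqs.~(\ref{delta}) and~(\ref{range}) imply
\begin{equation}
\label{scales}
\frac{rT}N=4x\delta^2\;,\quad rT\to0\;,\quad T\delta=o\Big(\frac1{\ln N}\Big)\;,\quad rTN=o(\delta^{-2})\;,\quad N^{-2/3}\le\delta\to0\;.
\end{equation}
Consider any sequence of clocks with $x$ bounded and $D=O(\delta^2)$. It will be shown that $x$ is bounded away from zero and that
\begin{equation}
\label{goal}
D\;\ge\;\Big(\frac1{4x^2}+\frac x2-o(1)\Big)\delta^2\;.
\end{equation}
Applied to subsequences, this proves both the lower bound in Eq.~(\ref{law}) and the divergence as $x\to0$. Norms of functions below are $L^2$ norms.

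\subsection{Freezing the decay}

Set $h=\delta^{7/8}$. Let $w(y)=h^{-1/2}\cos(\pi y/2h)$ for $|y|\le h$ and $w(y)=0$ otherwise. Then $\|w\|=1$ and
\[
\sigma\;:=\;\|w'\|\;=\;\frac\pi{2h}\;=\;o(1/\delta)\;.
\]
For $c\in[h,T-h]$, define a truncated error with the decay frozen at time $c$:
\begin{equation}
d_c^2\;=\;\int dy\,w(y)^2\,\big\|\min\{|\tau-c-y|,2h\}\,R_{c+y}\Phi_c\big\|^2\;.
\end{equation}
Equation~(\ref{close}) gives $\|\Phi_{c+y}-\Phi_c\|\le h\sqrt{rN/c}$ for $|y|\le h$. Hence
\[
d_c\;\le\;\Big(\int w(y)^2D(c+y)\,dy\Big)^{1/2}+2h^2\sqrt{rN/c}\;.
\]
With respect to $dc/T$, the square of the first term integrates to at most $D$. The square of the second integrates to $O(\delta^{5/2}\ln(1/\delta))$. Therefore
\begin{equation}
\label{frozen}
\frac1T\int_h^{T-h}d_c^2\,dc\;\le\;D+o(\delta^2)\;.
\end{equation}

\subsection{Paying for the emitted quanta}

The first step adapts the known relation between the error in estimating a shift and the Fisher information of the distribution of its generator; see, for example, \cite{gardner}.

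Let $\tilde w(z)=(2\pi)^{-1/2}\int w(y)e^{izy}dy$. Let $\xi$ be a random variable with density $|\tilde w|^2$, so that it has mean zero and variance $\sigma^2$. Independently, draw $(n,\ell)$ with probability $p(n)b_c(\ell|n)$. Put $X=n+\xi$ and $k=n-\ell$, and evaluate $\eta$ and $q$ at time $c$.

Denote the joint density of $(X,\ell)$ by $\mu(z,\ell)$, the density of $X$ by $f^2$ and the density of $k+\xi$ by $g_c^2$, with $f,g_c\ge0$. The function $f$ does not depend on $c$.

Let $\Phi_{c,\ell}$ be the component of $\Phi_c$ with $\ell$ lost quanta, and define
\[
G_\ell(z)\;=\;(2\pi)^{-1/2}\int dy\,w(y)\,e^{i(z-\ell)y}R_{c+y}\Phi_{c,\ell}\;.
\]
The component with initial number $n$ acquires the factor $\tilde w(z-n)$, so $\|G_\ell(z)\|^2=\mu(z,\ell)$. Let $\tau_c$ be $\tau-c$ with its values clipped to $[-h,h]$. The derivative of a norm is bounded by the norm of the derivative, and Plancherel's theorem gives
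\begin{equation}
\label{fisher}
\begin{split}
\sum_\ell\int(\partial_z\sqrt\mu\,)^2dz\;&\le\;\sum_\ell\int\big\|\partial_z\big(e^{-iz\tau_c}G_\ell(z)\big)\big\|^2dz\\
&=\;\int dy\,w(y)^2\,\|(\tau_c-y)R_{c+y}\Phi_c\|^2\;\le\;d_c^2\;.
\end{split}
\end{equation}
Since $f(z)^2=\sum_\ell\mu(z,\ell)$ and $g_c(z)^2=\sum_\ell\mu(z+\ell,\ell)$, it follows that
\begin{equation}
\label{smooth}
\|f'\|\le d_c\;,\qquad\|g_c'\|\le d_c\;.
\end{equation}
In particular, $\|f'\|=O(\delta)$ by Eq.~(\ref{frozen}).

Next, let $L=\partial_z\ln\mu(X,\ell)$ and $L_1=\E[L|X]=2f'(X)/f(X)$. Equation~(\ref{fisher}) says that
\[
4d_c^2\;\ge\;\E L^2\;=\;4\|f'\|^2+\E(L-L_1)^2\;.
\]
To bound the last term, use the test variable $Q=qX-\ell=q\xi+(qn-\ell)$. Integration by parts gives $\E[LQ]=-q$. The variable $qn-\ell$ has mean zero given $n$ and $\xi$, so
\[
|\E[L_1Q]|=q\,|\E[L_1\xi]|\le2q\sigma\|f'\|\;,\qquad \E Q^2\le q^2\sigma^2+qN\;.
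\]
Since $\sigma\|f'\|\to0$, the Cauchy--Schwarz inequality gives, for large $N$,
\[
d_c^2\;\ge\;\|f'\|^2+\frac{q\,(1-2\sigma\|f'\|)^2}{4(N+q\sigma^2)}\;.
\]
By Eq.~(\ref{scales}), $q=rc\,(1+o(1))$ and $q\sigma^2/N\to0$, uniformly in $c$. Averaging over $c$ with Eq.~(\ref{frozen}) yields
\begin{equation}
\label{first}
D\;\ge\;\|f'\|^2+\frac x2\,\delta^2-o(\delta^2)\;.
\end{equation}

\subsection{Counting the cycles}

It remains to bound $\|f'\|$ from below. The reason for such a bound is that the readings at different times must share a single resolution of the identity. This will force $f$ to come close to zero at regular intervals.

Let $A_c=\int w(s-c)M(ds)$, which is the compression of $w(\tau-c)$ to the clock space. Let $m(c,k)=\|w(\tau-c)\ket k\|^2$. Then
\begin{equation}
\label{budget}
\|A_c\ket k\|^2\le m(c,k)\;,\qquad\int_{\mathbb R}m(c,k)\,dc=1\;.
\end{equation}
Because $\|w\|=1$, one can write
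\[
R_c\Phi_c\;=\;\int dy\,w(y)R_{-y}A_cR_{c+y}\Phi_c+Z_c\;,
\]
where
\[
Z_c\;=\;\int dy\,w(y)R_{-y}\big(w(y)-A_c\big)R_{c+y}\Phi_c\;.
\]
The window satisfies $|w(y)-w(y')|\le\sigma h^{-1/2}\min\{|y-y'|,2h\}$. The Cauchy--Schwarz inequality on $[-h,h]$ then gives $\|Z_c\|\le\sqrt2\,\sigma d_c$.

Apply $P_k=\ket k\bra k$ to this decomposition. The first term becomes $P_kA_c$ acting on $\int dy\,w(y)e^{iky}R_{c+y}\Phi_c$, a vector of norm $\sqrt{2\pi}\,g_c(k)$. If $p_c$ is the distribution of the surviving number, the result is
\begin{equation}
\label{key}
\sqrt{p_c(k)}\;\le\;\sqrt{2\pi m(c,k)}\;g_c(k)+\|P_kZ_c\|\;.
\end{equation}

The distribution $p_c$ may be rough, so Eq.~(\ref{key}) must be averaged. By Eq.~(\ref{scales}), one can choose an integer $\Delta$ with
\begin{equation}
\label{Delta}
\sigma+\sqrt{rTN}=o(\Delta)\;,\qquad\Delta=o(1/\delta)\;.
\end{equation}
Let $\bar p_c(z)$, $\bar m(c,z)$ and $e_c(z)^2$ be the averages of $p_c(k)$, $m(c,k)$ and $\|P_kZ_c\|^2$ over the integers in $[z,z+\Delta)$. Terms with $k<0$ are set to zero. Let $\bar g_c(z)$ be the maximum of $g_c$ on $[z,z+\Delta]$. The triangle inequality gives
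\begin{equation}
\label{keybar}
\sqrt{\bar p_c}\;\le\;\sqrt{2\pi\bar m}\;\bar g_c+e_c\;,\qquad\|e_c\|\le\sqrt2\,\sigma d_c\;,\qquad\int\bar m(c,z)\,dc\le1\;.
\end{equation}

Both $\sqrt{\bar p_c}$ and $\bar g_c$ are close to $f_c(z)=\eta^{-1/2}f(z/\eta)$, whose square is the density of $\eta X$. To see this, note that $\bar p_c$ is the density of $k-U$, with $U$ independent and uniform on $[0,\Delta]$. Suppose a variable $Y$, independent of $U$, has density $g^2$ with $g\ge0$. Comparing first $k-U$ with $Y-U$, and then $Y-U$ with $Y$, shows that
\[
\|\sqrt{\bar p_c}-g\|^2\;\le\;\int|\bar p_c-g^2|\;\le\;\frac{2\,\E|Y-k|}\Delta+\Delta\|g'\|\;.
\]
Taking $Y=k+\xi$ and $Y=\eta X$ in turn, and using Eq.~(\ref{smooth}),
\[
\|\sqrt{\bar p_c}-g_c\|^2\le\frac{2\sigma}\Delta+\Delta d_c\;,\qquad
\|\sqrt{\bar p_c}-f_c\|^2\le\frac{2(\sigma+\sqrt{rTN})}\Delta+\frac{\Delta d_c}\eta\;.
\]
Also, $0\le\bar g_c(z)-g_c(z)\le\int_z^{z+\Delta}|g_c'|$, which implies $\|\bar g_c-g_c\|\le\Delta d_c$.

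Now fix $T_0$ with $2\pi<T_0<\liminf T$. For large $N$, the interval $[h,T-h]$ contains at least $(T-2h)/2T_0$ non-overlapping intervals of length $T_0$. By Eq.~(\ref{frozen}), one of them, $J$, has $\int_Jd_c^2\,dc=O(\delta^2)$. The preceding estimates and Eq.~(\ref{Delta}) then give
\begin{equation}
\label{rem}
\int_J\|\mathcal R_c\|^2dc\to0\;,\qquad\mathcal R_c\;:=\;|\sqrt{\bar p_c}-f_c|+|\bar g_c-f_c|+e_c\;.
\end{equation}

Fix $\kappa\in(0,1)$ with $2\pi/\kappa^2<T_0$. Wherever $2\pi\bar m(c,z)\le\kappa^2$, Eq.~(\ref{keybar}) implies $(1-\kappa)f_c(z)\le\mathcal R_c(z)$. For each $z$, the last inequality in Eq.~(\ref{keybar}) shows that this condition holds on a subset of $J$ of measure at least $T_0-2\pi/\kappa^2>0$. This is the step that requires a run longer than one period. It gives
\[
(1-\kappa)^2\Big(T_0-\frac{2\pi}{\kappa^2}\Big)\int\min_{c\in J}f_c(z)^2\,dz\;\le\;\int_J\|\mathcal R_c\|^2dc\;\to\;0\;.
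\]
Recall that $f_c(z)=e^{rc/2}f(e^{rc}z)$. Rescaling $z$ by the value of $e^{rc}$ at the left end of $J$, one obtains
\begin{equation}
\label{zeros}
\|f_*\|\to0\;,\qquad f_*(z)\;:=\;\min_{0\le u\le\beta}f(e^uz)\;,\qquad\beta\;:=\;rT_0\;.
\end{equation}
For $r=0$ one would have $\|f_*\|=\|f\|=1$. Hence $\beta>0$ for large $N$, while $\beta\to0$ by Eq.~(\ref{scales}).

\subsection{Paying for the count}

Fix $\epsilon\in(0,1)$ and put $\lambda=e^{(1+2\epsilon)\beta}-1$. For each integer $i$, choose a point $z_i$ that minimizes $f$ on $[e^{i\epsilon\beta},e^{(i+1)\epsilon\beta+\beta}]$. Then $f(z_i)\le f_*(z)$ throughout $[e^{i\epsilon\beta},e^{(i+1)\epsilon\beta}]$, an interval of length at least $\epsilon\beta e^{-2\beta}z_i$. Repeat the construction on the negative half-line. Summing over both sets of points,
\[
\sum_i|z_i|\,f(z_i)^2\;\le\;\frac{e^{2\beta}}{\epsilon\beta}\,\|f_*\|^2\;.
\]

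The chosen points divide $\mathbb R\setminus\{0\}$ into gaps. Every interval of logarithmic length $(1+2\epsilon)\beta$ contains one of the points. A gap therefore has length at most $\lambda|z|$ for every $z$ in its closure. Let $f_0$ interpolate $f$ linearly across each gap. Then
\[
\|f_0\|^2\;\le\;\lambda\sum_i|z_i|\,f(z_i)^2\;\to\;0\;,
\]
because $\lambda/\beta$ is bounded.

On each gap, $f-f_0$ vanishes at both ends and $f_0'$ is the mean of $f'$. Wirtinger's inequality on the gaps gives
\[
\|f'\|^2\;\ge\;\int\big[(f-f_0)'\big]^2dz\;\ge\;\frac{\pi^2}{\lambda^2}\int\frac{f_1^2}{z^2}\,dz\;,\qquad f_1:=\max\{f-f_0,0\}\;.
\]
Here $0\le f_1\le f$ and $\|f_1\|\to1$. In addition, $\int|z|f_1^2\,dz\le\E|X|\le N+\sigma$. By H\"older's inequality,
\[
\int\frac{f_1^2}{z^2}\,dz\;\ge\;\frac{\|f_1\|^6}{(N+\sigma)^2}\;=\;\frac{1-o(1)}{N^2}\;.
\]
Since $\lambda\sim(1+2\epsilon)rT_0$, this shows that $\liminf rN\|f'\|\ge\pi/[(1+2\epsilon)T_0]$. The function $f$ does not depend on $\epsilon$ or $T_0$. Letting $\epsilon\downarrow0$ and $T_0\downarrow2\pi$ gives
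\begin{equation}
\label{second}
\liminf\;rN\|f'\|\;\ge\;\tfrac12\;.
\end{equation}
As $\|f'\|=O(\delta)$, the quantity $x=rN\delta$ is bounded away from zero. Substituting Eq.~(\ref{second}) into Eq.~(\ref{first}) proves Eq.~(\ref{goal}).

\section{Building the clock}
\label{build}

Let $x\to x_0\in(0,\infty)$, so that Eq.~(\ref{scales}) holds. Put $W=2\pi rN=2\pi x/\delta$ and $n_0=N-W$. All estimates in this appendix are uniform in $t\in[0,T]$.

\subsection{Preparing the state}

Fix $\epsilon\in(0,1/10)$ and a smooth real function $F$ with $\|F\|=1$, supported in $|z|\le\frac12-3\epsilon$. The initial state is $\sum_n\psi_n\ket n$, with normalized real amplitudes
\begin{equation}
\psi_n\;\propto\;F\big((n-n_0)/W\big)\;.
\end{equation}
It contains fewer than $N$ quanta. With $\nabla\psi_n=\psi_n-\psi_{n-1}$, Riemann sums give
\begin{equation}
\label{psi}
\sum_n(\nabla\psi_n)^2\sim\frac{\|F'\|^2}{W^2}\;,\qquad\sum_n(\nabla^2\psi_n)^2=O(\delta^4)\;.
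\end{equation}

Embed the clock space in $L^2$ of a circle by $\ket k\mapsto e^{ik\varphi}/\sqrt{2\pi}$, so that $R_t$ translates $\varphi$ by $t$. Let $y\in(-\pi,\pi]$ represent $\varphi-t$. In the state $\Psi=R_t\Phi_t$, this phase error has density $(2\pi)^{-1}\|\sum_n\psi_nB_ne^{iny}\|^2$. Here $B_n$ is the unit vector with components $\sqrt{b_t(\ell|n)}$. Parseval's identity gives
\begin{equation}
\label{pars}
\E|1-e^{iy}|^{2j}\;=\;\sum_n\|\nabla^j(\psi_nB_n)\|^2\;,\qquad j=1,2\;.
\end{equation}

The differences of $B_n$ are needed only for $N-2W\le n\le N$. Set $k=n-\ell$, $Y=k/(\eta n)$ and $Y'=\max\{k-1,0\}/[\eta(n-1)]$. Componentwise,
\[
B_{n-1}=\sqrt Y\,B_n\;,\qquad B_{n-2}=\sqrt{YY'}\,B_n\;.
\]
The binomial moments, together with $q/N=O(\delta^2)$, give $\E(Y-1)^2=q/(\eta n)$ and $\E(Y-1)^4=O(\delta^4)$. One also has the elementary bounds
\[
\big|(1-\sqrt Y)^2-\tfrac14(Y-1)^2\big|\le|Y-1|^3\;,
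\]
\[
\big|1-2\sqrt Y+\sqrt{YY'}\big|\le(Y-1)^2+|Y-Y'|\;,\qquad|Y-Y'|\le\frac{\ell}{\eta n(n-1)}\;.
\]
Since $\E\ell^2\le nq+n^2q^2$, it follows that
\begin{equation}
\label{B}
\|\nabla B_n\|^2=\frac{rt}{4N}+o(\delta^2)\;,\qquad\|\nabla^2B_n\|^2=O(\delta^4)\;.
\end{equation}

Now insert Eqs.~(\ref{psi}) and~(\ref{B}) into Eq.~(\ref{pars}), using the identities
\[
\|\nabla(\psi_nB_n)\|^2=(\nabla\psi_n)^2+\psi_n\psi_{n-1}\|\nabla B_n\|^2\;,
\]
\[
\nabla^2(\psi_nB_n)=(\nabla^2\psi_n)B_n+2(\nabla\psi_{n-1})\nabla B_n+\psi_{n-2}\nabla^2B_n\;.
\]
Because $2|y|/\pi\le|1-e^{iy}|$ and $y^2\le|1-e^{iy}|^2+y^4/12$, the result is
\begin{equation}
\label{moments}
\E y^4=O(\delta^4)\;,\qquad\E y^2\le\frac{\|F'\|^2}{W^2}+\frac{rt}{4N}+o(\delta^2)\;.
\end{equation}

\subsection{Reading the clock}

A direct number measurement would destroy the phase. The readout therefore begins with a rough measurement of the phase, which confines the number to one of several disjoint intervals, one for each cycle. It then measures which interval is occupied, and finally measures the phase sharply.

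Let $\bar n(u)=n_0e^{-ru}$ on $[-2\pi,T+2\pi]$, extended to a continuous decreasing bijection of $\mathbb R$. Let $\Pi_u$ project onto the integers in $(\bar n(u+\pi),\bar n(u-\pi)]$, so that $\sum_j\Pi_{u+2\pi j}=1$. Choose a smooth real function $g$, supported in $[-\epsilon,\epsilon]$, with $\|g\|=1$. Let $K_u$ be multiplication by the $2\pi$-periodic extension of $g(\varphi-u)$. The map
\begin{equation}
(V\Psi)(u)\;=\;\Pi_uK_u\Psi\;,\qquad u\in\mathbb R\;,
\end{equation}
is an isometry, since $\int_0^{2\pi}K_u^2\,du=1$.

The readout applies $V$ and measures $u$ and $\varphi$. The reading $s$ is the representative of $\varphi$ in $(u-\pi,u+\pi]$, moved to the nearest point of $[0,T]$. This prescription does not depend on $t$.

To estimate its error, compare $V\Psi$ with the unit vector $\Xi(u)=g(t+y-u)\Psi$. On the support of $\Xi$, the representative of $\varphi$ is $t+y$, and so $|s-t|\le|y|$. Define
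\[
\varepsilon_1=\Pr(|y|>\epsilon)\;,\qquad\varepsilon_2=\int_{|u-t|\le2\epsilon}\|(1-\Pi_u)K_u\Psi\|^2\,du\;.
\]
For $|u-t|\le2\epsilon$ one has $\Xi(u)=K_u\Psi$, so this region contributes $\varepsilon_2$ to $\|V\Psi-\Xi\|^2$. Outside it, $\Xi$ has squared norm at most $\varepsilon_1$. By normalization, $V\Psi$ then has squared norm at most $\varepsilon_1+\varepsilon_2$ there. Hence
\begin{equation}
\label{gentle}
\|V\Psi-\Xi\|^2\;\le\;4\varepsilon_1+3\varepsilon_2\;.
\end{equation}
Equation~(\ref{moments}) gives $\varepsilon_1=O(\delta^4)$.

For $\varepsilon_2$, note that the slope of $\bar n$ is $-(1+o(1))W/2\pi$ on $[-2\pi,T+2\pi]$. For large $N$ and $|u-t|\le2\epsilon$, the projector $\Pi_u$ therefore includes all integers within $(\frac12-\epsilon)W$ of $\bar n(t)$. The initial number lies within $(\frac12-3\epsilon)W$ of $n_0$. A component can thus be rejected by $\Pi_u$ only if $|k-\eta n|>\epsilon W$, or if $K_u$ shifts the number by more than $\epsilon W$.

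Bernstein's inequality bounds the probability of the first event by
\[
2\exp\Big[-\frac{\epsilon^2W^2}{2(rTN+\epsilon W)}\Big]\;.
\]
This is smaller than any power of $1/N$, since both $W$ and $W^2/(rTN)=4\pi^2x/(T\delta)$ grow faster than $\ln N$. For the second event, the smoothness of $g$ implies that the Fourier coefficients of $K_u$ beyond $\epsilon W$ have absolute sum $O(W^{-2})$. As $K_u$ is uniformly bounded, $\|(1-\Pi_u)K_u\Psi\|=O(\delta^2)$ and $\varepsilon_2=O(\delta^4)$.

Every reading satisfies $|s-t|\le T$. Equation~(\ref{gentle}) and $T\delta\to0$ now give
\[
\sqrt{D(t)}\;\le\;\sqrt{\E y^2}+T\,\|V\Psi-\Xi\|\;=\;\sqrt{\E y^2}+o(\delta)\;.
\]
Squaring and averaging over $t$ with Eq.~(\ref{moments}),
\begin{equation}
\limsup\frac{D_{\min}(r)}{\delta^2}\;\le\;\frac{\|F'\|^2}{4\pi^2x_0^2}+\frac{x_0}2\;.
\end{equation}
Finally, let $\epsilon\downarrow0$ and let $F$ approach, in the Sobolev space $H^1$, the profile $\sqrt2\cos\pi z$ on $[-\frac12,\frac12]$. This is the sine profile familiar from undamped clocks \cite{BDM}. Then $\|F'\|^2\to\pi^2$, which matches Eq.~(\ref{goal}) and completes the proof of Theorem~\ref{main}.

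\end{document}
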